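\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,cite}
\numberwithin{equation}{section}

\newcommand{\rmi}{{\rm i}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\En}{{\cal E}}
\newcommand{\D}{{\cal D}}
\newcommand{\Pn}{{\cal P}}
\newcommand{\GR}{\Gamma_{\rm R}}
\newcommand{\tR}{\tau_{\rm R}}
\newcommand{\ps}{p_{\rm s}}

\begin{document}

\title{The energy cost of exponential decay\\ in the time representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the time representation, the decay rate of an unstable system is
the squared modulus of the Fourier transform of its energy wave function, and
a Gamow state decays exponentially. A Gamow state, however, is not
normalizable. We determine how closely the exponential law can be followed by
a normalizable state whose mean energy above threshold is at most $\En$. For a
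width $\GR$, the smallest possible error is asymptotic to
$\rme^{-\gamma}x\,\rme^{-x}$ as $\En\to\infty$, where $x=\sqrt{4\pi\En/\GR}$
and $\gamma$ is Euler's constant. No covariant time observable does better,
whatever the state and the positive Hamiltonian. We obtain the corresponding
law for any finite number of interfering resonances. We also solve the same
problem for the survival probability, whose smallest error is asymptotic to
$(8\rme^{\gamma}/\pi^2)\,Y\rme^{-Y}$ with $Y=\pi\En/\GR$. Thus, in spite of
the Zeno effect, the survival probability can be made far more nearly
exponential than the non-decay probability of a time observable. Finally, we
show that the optimal error is compatible with a time of flight exactly equal
to the lifetime.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The instant at which an unstable particle decays is a random quantity, and in
most experiments its distribution is exponential to high accuracy. Quantum
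mechanics allows this law only as an approximation, because the energy is
bounded from below~\cite{KHALFIN}. It is then natural to ask how good the
approximation can be.

The answer depends on how the decay is described. The usual choice is the
survival probability. Alternatively, one can treat the decay time as an
observable, represented by a Positive Operator Valued Measure (POVM) that is
covariant under time translations~\cite{HOLEVO,WERNER,BF}. De la
Madrid~\cite{MADRID} proposed that the decay rate of a continuously monitored
system is the probability density $|\varphi(t)|^2$ of such a POVM. He showed
that a Gamow state then gives the exponential law, that two Gamow states give
a modulated exponential, and that the time of flight of a resonance equals its
lifetime. These results concern non-normalizable states restricted to
$t\geq0$. Ref.~\cite{MADRID} notes that normalizable states deviate from them,
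but does not estimate the deviation.

Earlier work on such deviations is mostly of two kinds. There are no-go
theorems, which exclude exactly exponential behavior at long
times~\cite{KHALFIN,FACCHI} or at short times~\cite{MISRA,NAKABAYASHI}. There
are also upper bounds on the deviation of particular states in weakly coupled
models, and these are powers of the coupling constant, see for example
Refs.~\cite{JENSEN,PETRAT}. For time observables, sharp inequalities are known
between moments of the time and of the energy~\cite{BF,KIUKAS}. The closest to
our problem is the bound $\Delta T\,\langle H\rangle\geq1.376\,\hbar$ of
Brunetti and Fredenhagen~\cite{BF}. It constrains the width of the
distribution, whereas we need to constrain its shape. In optics, the conflict
between positive frequencies and positive times has been used to bound the
fidelity of single-photon pulses~\cite{GULLA}. To our knowledge, the smallest
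deviation from the exponential law at a given mean energy has not been
determined for either description of decay.

In this paper we find that smallest deviation, including its leading constant,
for both descriptions. If the mean energy above threshold is at most $\En$,
then as $\En/\GR\to\infty$ it is
\begin{align}
 \epsilon&\sim\rme^{-\gamma}\,x\,\rme^{-x}, & x&=\sqrt{4\pi\En/\GR}
   &&\text{(time representation)}, \label{intro1}\\
 \epsilon_{\rm s}&\sim\frac{8\rme^{\gamma}}{\pi^2}\,Y\rme^{-Y}, & Y&=\pi\En/\GR
   &&\text{(survival probability)}. \label{intro2}
\end{align}
Two classical results of analysis enter the derivation: Carleson's formula for
the Dirichlet integral~\cite{CARLESON}, and the band-limited majorant of $|t|$
that comes from the work of Graham, Vaaler and Carneiro~\cite{GV,CV}.

In Sec.~\ref{sec:timerep}, we review the time representation and define the
error. In Sec.~\ref{sec:energy}, we express the least energy needed to produce
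a given decay rate as a functional of that rate. In Sec.~\ref{sec:main}, we
minimize this functional near a general decay law and obtain our main result.
In Sec.~\ref{sec:resonances}, we apply it to one resonance and to interfering
resonances. In Sec.~\ref{sec:survival}, we derive Eq.~(\ref{intro2}) and
compare the two descriptions. In Sec.~\ref{sec:flight}, we discuss the time of
flight, and in Sec.~\ref{sec:conclusions} we conclude. Two calculations are
left for the appendices.

\section{Decay rates in the time representation}
\label{sec:timerep}

Ref.~\cite{MADRID} considers the s-wave continuum of a Hamiltonian $H=H_0+V$.
In the energy representation given by the ``out'' Lippmann-Schwinger
eigenfunctions, the states are the unit vectors $\varphi(E)$ of
$L^2(0,\infty)$. The wave function in the time representation, the decay rate
and the non-decay probability are
\begin{equation}
 \varphi(t)=\int_0^\infty\frac{\rmd E}{\sqrt{2\pi\hbar}}\,
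 \rme^{-\rmi Et/\hbar}\varphi(E),\qquad R(t)=|\varphi(t)|^2,\qquad
 \Pn(t)=1-\int_0^tR(s)\,\rmd s .
 \label{timerep}
\end{equation}
The function $R$ is a probability density on the whole real line. Hence
$\Pn(\infty)$ is the probability assigned to negative times.

Because the time operator is not unique, we will prove our lower bounds in a
wider setting. Let $H\geq0$ be any Hamiltonian, and let $F$ be any normalized
POVM on the real line such that
$\rme^{\rmi H\tau/\hbar}F(X)\rme^{-\rmi H\tau/\hbar}=F(X+\tau)$. By the
covariant dilation theorem~\cite{WERNER,BF}, the pair $(H,F)$ is a restriction
of a direct sum of copies of Eq.~(\ref{timerep}). For any pure or mixed state,
there are therefore functions $\varphi_n\in L^2(0,\infty)$ such that
\begin{equation}
 R(t)=\sum_n|\varphi_n(t)|^2,\qquad
 \langle H\rangle=\sum_n\int_0^\infty E\,|\varphi_n(E)|^2\,\rmd E .
 \label{dilation}
\end{equation}

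Let $R_*$ be the decay law that we wish to reproduce. It is a probability
density that vanishes for $t<0$, and we denote its non-decay probability by
$\Pn_*$. We measure the error by either of
\begin{equation}
 \Delta(R)=\sup_{t\geq0}|\Pn(t)-\Pn_*(t)|,\qquad
 \Delta_{\rm TV}(R)=\frac12\int_{-\infty}^\infty|R-R_*|\,\rmd t .
 \label{errors}
\end{equation}
The total variation distance $\Delta_{\rm TV}$ is the largest discrepancy in
the probability of any set of decay times, so $\Delta\leq\Delta_{\rm TV}$. We
write $\epsilon(\En)$ for the infimum of the error over all Hamiltonians
$H\geq0$, covariant POVMs and states with $\langle H\rangle\leq\En$. We will
bound $\Delta$ from below and $\Delta_{\rm TV}$ from above, so our formulas
hold for both choices.

For a single resonance of energy $z_{\rm R}=E_{\rm R}-\rmi\GR/2$ and lifetime
$\tR=\hbar/\GR$, the Gamow state gives~\cite{MADRID}
\begin{equation}
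 R_*(t)=\frac{1}{\tR}\,\rme^{-t/\tR},\qquad t\geq0 .
 \label{explaw}
\end{equation}
The corresponding energy amplitude is the Breit-Wigner amplitude on the whole
real line. The obvious way to turn it into a state is to discard its part with
$E<0$, and this gives a useful benchmark. For $\GR\ll E_{\rm R}$, the
discarded part has squared norm $\simeq\GR/(2\pi E_{\rm R})$. Its phase is
constant up to $O(\GR/E_{\rm R})$, so asymptotically half of its squared norm
lies at $t<0$. Since the full amplitude gives zero at $t<0$, the truncated
state has
\begin{equation}
 \Delta\geq\Pn(\infty)=[1+o(1)]\,\frac{\GR}{4\pi E_{\rm R}} .
 \label{BW}
\end{equation}
Moreover, its mean energy is infinite.

\section{The energy carried by a decay rate}
\label{sec:energy}

From now on we set $\hbar=1$, except in final formulas. For $A,B\geq0$, let
$\Phi(A,B)=(A-B)\ln(A/B)$, with $\Phi(0,0)=0$ and $\Phi=\infty$ if exactly one
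argument vanishes. For a nonnegative function $R$, we define
\begin{equation}
 \D[R]=\iint_{s>t}\frac{\Phi(R(s),R(t))}{(s-t)^2}\,\rmd s\,\rmd t .
 \label{Ddef}
\end{equation}
We will make repeated use of the identity
\begin{equation}
 \Phi(A,B)=\sup_{u\in\mathbb{R}}
 \left[A\,(u+1-\rme^{-u})-B\,(\rme^u+u-1)\right].
 \label{tangent}
\end{equation}
It holds because the derivative of the bracket is $(1+\rme^{-u})(A-B\rme^u)$.
Equation~(\ref{tangent}) exhibits $\Phi$ as a supremum of linear functions,
and therefore
\begin{equation}
 \D\Big[\sum_nR_n\Big]\leq\sum_n\D[R_n],\qquad \D[cR]=c\,\D[R]\quad(c>0).
 \label{subadd}
\end{equation}

Carleson's formula~\cite{CARLESON,PRIMER} has the following consequence. If
$f$ belongs to the Hardy space $H^2$ of the unit disk, then
\begin{equation}
 \oint\!\!\oint\frac{|f(\zeta)-f(\zeta')|^2}{|\zeta-\zeta'|^2}\,
 |\rmd\zeta||\rmd\zeta'|\geq\frac12\oint\!\!\oint
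 \frac{\Phi(|f(\zeta)|^2,|f(\zeta')|^2)}{|\zeta-\zeta'|^2}\,
 |\rmd\zeta||\rmd\zeta'| ,
 \label{carleson}
\end{equation}
with equality when $f$ is an outer function. Both sides are allowed to be
infinite.

By the Paley-Wiener theorem, the functions $\varphi(t)$ of
Eq.~(\ref{timerep}) are precisely the $H^2$ functions of the lower half plane.
Composition with a M\"obius map of the disk onto that half plane sends them
into $H^2$ of the disk and preserves outer functions~\cite{GARNETT}. It also
turns the measure in Eq.~(\ref{carleson}) into $\rmd s\,\rmd t/(s-t)^2$.
Plancherel's theorem and Eq.~(\ref{carleson}) then give
\begin{equation}
 \int_0^\infty E\,|\varphi(E)|^2\,\rmd E=\frac{1}{2\pi}\iint_{\mathbb{R}^2}
 \frac{|\varphi(s)-\varphi(t)|^2}{(s-t)^2}\,\rmd s\,\rmd t
 \geq\frac{1}{2\pi}\,\D[\,|\varphi|^2\,].
\end{equation}
Summing over the components in Eq.~(\ref{dilation}) and using
Eq.~(\ref{subadd}), we obtain
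\begin{equation}
 \langle H\rangle\geq\frac{\hbar}{2\pi}\,\D[R]
 \qquad\text{(any state, any covariant POVM)}.
 \label{cost}
\end{equation}

Conversely, let $R$ be a probability density with
$\int|\ln R|\,(1+t^2)^{-1}\rmd t<\infty$. The outer function
\begin{equation}
 \varphi(z)=\exp\left[\frac{\rmi}{2\pi}\int_{-\infty}^\infty
 \left(\frac{1}{t-z}-\frac{t}{1+t^2}\right)\ln R(t)\,\rmd t\right],
 \qquad{\rm Im}\,z<0,
 \label{outer}
\end{equation}
belongs to $H^2$ and satisfies $|\varphi(t)|^2=R(t)$~\cite{GARNETT}. It is a
normalized pure state in the representation~(\ref{timerep}), and it gives
equality in Eq.~(\ref{cost}). Thus $\hbar\D[R]/2\pi$ is exactly the least mean
energy that produces the decay rate $R$.

\section{The best approximation to a decay law}
\label{sec:main}

\subsection{Statement of the result}

We assume that $\sqrt{R_*}$ is absolutely continuous on $[0,\infty)$ and that
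\begin{align}
 &\sqrt{R_*(t)}+\Big|\frac{\rmd}{\rmd t}\sqrt{R_*(t)}\Big|
   \leq\frac{C}{(1+t)^2} &&\text{for almost every } t>0, \label{hypa}\\
 &\int_0^T\ln_+\frac{1}{R_*(t)}\,\rmd t\leq C\,(1+T)^2
   &&\text{for all } T>0, \label{hypb}
\end{align}
where $\ln_+=\max(\ln,0)$. Here and below, $C$ and the constants implied by
$O(\cdot)$ depend only on $R_*$. We will see in Sec.~\ref{sec:resonances} that
every finite superposition of Gamow states satisfies these assumptions. Let
$r=R_*(0)$ be the initial decay rate. Our main result is the following.

\medskip
\noindent{\it If $r>0$, then as $\En\to\infty$}
\begin{equation}
 \epsilon(\En)=\rme^{\kappa}\,x\,\rme^{-x}
 \left[1+O\!\left(\frac{\ln^2x}{x}\right)\right],\qquad
 x=\sqrt{\frac{4\pi\En}{\hbar r}},
 \label{main1}
\end{equation}
{\it where, with $\theta$ the step function,}
\begin{equation}
 \kappa=\int_0^\infty\left[\frac{R_*(t)}{r}-\theta(1-rt)\right]
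 \frac{\rmd t}{t}.
 \label{kappa}
\end{equation}
{\it If $r=0$, then}
\begin{equation}
 \ln\epsilon(\En)=-\frac{2\pi\En}{\hbar\nu}+O(\ln\En),\qquad
 \nu=\int_0^\infty R_*(t)\,\frac{\rmd t}{t}.
 \label{main2}
\end{equation}
{\it In both cases, these errors are achieved by pure states in the
representation~(\ref{timerep}), for any Hamiltonian of Ref.~\cite{MADRID}.}
\medskip

When $r>0$ we choose the unit of time so that $r=1$. Both halves of the proof
use the function
\begin{equation}
 w(y)=\int_0^\infty\frac{R_*(s)}{(s+y)^2}\,\rmd s\leq\frac{C}{y(1+y)},
 \qquad y>0 .
 \label{wdef}
\end{equation}

Suppose first that $r=1$, and let $v(y)=w(y)-\theta(1-y)/y$. Since
$|R_*(s)-1|\leq C\min(s,1)$, we have $|v|\leq C[1+\ln(1/y)]$ for $y<1$, while
$|v|\leq y^{-2}$ for $y>1$. The integral of $v$ over $(0,\infty)$ is the limit
of $\int_0^\infty R_*(s)(s+\delta)^{-1}\rmd s-\ln(1/\delta)$ as $\delta\to0$,
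which equals $\kappa$. Hence, for small $\delta$,
\begin{equation}
 \int_\delta^\infty w\,\rmd y=\ln\frac1\delta+\kappa
   +O\Big(\delta\ln\frac1\delta\Big),\qquad
 \int_\delta^\infty w\ln y\,\rmd y=-\frac12\ln^2\delta+O(1).
 \label{wints}
\end{equation}
If $r=0$, then $R_*(s)\leq Cs^2$, and we have instead
\begin{equation}
 w(y)\leq\frac{C}{(1+y)^2},\qquad\int_0^\infty w\,\rmd y=\nu .
 \label{wzero}
\end{equation}

\subsection{No state does better}

Let $R$ be a probability density with $\Delta(R)\leq\epsilon$, where
$\epsilon$ is small, and let $L=\ln(1/\epsilon)$. Define $w_R$ as in
Eq.~(\ref{wdef}) with $R$ in place of $R_*$. An integration by parts gives
\begin{equation}
 |w_R(y)-w(y)|=2\left|\int_0^\infty
 \frac{\Pn_*(s)-\Pn(s)}{(s+y)^3}\,\rmd s\right|\leq\frac{\epsilon}{y^2}.
 \label{wclose}
\end{equation}
In addition, $\int_{-\infty}^0R\,\rmd t=\Pn(\infty)\leq\epsilon$.

We now keep in Eq.~(\ref{Ddef}) only the region $s>0$, $t=-y<-\epsilon$. There
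we apply Eq.~(\ref{tangent}) with $u=\ln(y/\mu)$, where $0<\mu\leq\epsilon$
will be chosen below. Integrating over $s$ yields
\begin{equation}
 \D[R]\geq\int_\epsilon^\infty w_R(y)\,(u+1-\rme^{-u})\,\rmd y
 -\frac1\mu\int_\epsilon^\infty R(-y)\left[1+(u-1)\rme^{-u}\right]\rmd y .
\end{equation}
Because $0\leq u+1-\rme^{-u}\leq u+1$, replacing $w_R$ by $w$ changes the
first term by at most
$\epsilon\int_\epsilon^\infty(u+1)y^{-2}\rmd y=\ln(\epsilon/\mu)+2$. Therefore
\begin{equation}
 \D[R]\geq\int_\epsilon^\infty w\,(u+1-\rme^{-u})\,\rmd y
 -\ln\frac{\epsilon}{\mu}-2
 -\frac{\epsilon}{\mu}\,\sup_{y\geq\epsilon}\,(1+u\,\rme^{-u}).
 \label{master}
\end{equation}

For $r=1$ we take $\mu=\epsilon/L$, so that $u=\ln y+L+\ln L\geq\ln L$. The
last term of Eq.~(\ref{master}) is then at most $L+\ln L$ in absolute value,
and $\int_\epsilon^\infty w\,\rme^{-u}\rmd y=O(1/L)$. By Eq.~(\ref{wints}),
\begin{align}
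 \D[R]&\geq(L+\ln L+1)(L+\kappa)-\tfrac12L^2-L-O(\ln L)\nonumber\\
 &=\tfrac12\,(L+\ln L+\kappa)^2-O(\ln^2L).
 \label{lower1}
\end{align}
On the other hand, Eq.~(\ref{cost}) gives $\D[R]\leq2\pi\En=x^2/2$. The two
inequalities are incompatible if $L=x-\ln x-\kappa+K\ln^2x/x$, where $K$ is a
large enough constant and $x$ is large. For this value of $L$, every state
with $\langle H\rangle\leq\En$ must have $\Delta>\rme^{-L}$. This is the lower
bound in Eq.~(\ref{main1}).

For $r=0$ we take $\mu=\epsilon$. Equations~(\ref{wzero}) and~(\ref{master})
then give $\D[R]\geq\nu L-O(1)$, which implies the lower bound in
Eq.~(\ref{main2}).

\subsection{States that reach the bound}
\label{sec:states}

Let $q(t)=\frac2\pi(1+t^2)^{-2}$. This is the decay rate of the state
$\varphi(E)=2E\rme^{-E}$, whose mean energy is $3/2$, so $\D[q]\leq3\pi$. For
small $\mu>0$, let $\Lambda=\ln(1/\mu)$ and $b=r+\mu q(0)$. We add small tails
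to $R_*$ by defining, for $s,y\geq0$,
\begin{equation}
 p(s)=R_*(s)+\mu q(s),\qquad
 p(-y)=\begin{cases}\dfrac{b\,\mu}{(\mu+y)(1+y)^3}&(r=1),\\[3mm]
 \mu\,q(y)&(r=0).\end{cases}
 \label{trial}
\end{equation}
The function $p$ is continuous, $p(0)=b$, and $p\geq R_*$. The added
probability $m=\int(p-R_*)\,\rmd t$ equals $\mu[\Lambda+O(1)]$ when $r=1$, and
it equals $\mu$ when $r=0$. In Appendix~\ref{app:estimate} we show that
\begin{equation}
 \D[p]\leq\begin{cases}\frac12\Lambda^2+\kappa\Lambda+O(\ln\Lambda)&(r=1),\\[1mm]
 \nu\Lambda+O(\ln\Lambda)&(r=0).\end{cases}
 \label{upper}
\end{equation}

We now form the probability density
\begin{equation}
 R(t)=\frac{p(t)+\mu\,q(t-t_0)}{1+m+\mu}.
 \label{Rfinal}
\end{equation}
The real number $t_0$ is arbitrary, and it will matter only in
Sec.~\ref{sec:flight}. By Eq.~(\ref{subadd}) and translation invariance,
$\D[R]\leq\D[p]+3\pi\mu$. Also,
\begin{equation}
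 \Delta_{\rm TV}(R)=\int\max(R-R_*,0)\,\rmd t\leq m+\mu .
\end{equation}
Since $R$ is bounded above, and bounded below by a multiple of $(1+|t|)^{-4}$,
Eq.~(\ref{outer}) defines a state with decay rate $R$ and mean energy
$\D[R]/2\pi$.

When $r=1$, we choose $\Lambda=x-\kappa-K\ln x/x$ with $K$ a large constant.
Then $\D[R]\leq x^2/2$, that is, $\langle H\rangle\leq\En$, and
\begin{equation}
 \Delta_{\rm TV}(R)\leq\rme^{-\Lambda}[\Lambda+O(1)]
 =\rme^\kappa x\,\rme^{-x}\left[1+O\!\left(\frac{\ln x}{x}\right)\right].
\end{equation}
When $r=0$, we choose $\Lambda=2\pi\En/\nu-K\ln\En$, which gives
$\langle H\rangle\leq\En$ and $\Delta_{\rm TV}(R)\leq2\rme^{-\Lambda}$. This
completes the proof of Eqs.~(\ref{main1}) and~(\ref{main2}).

\section{One resonance and several resonances}
\label{sec:resonances}

\subsection{A single resonance}

The exponential law~(\ref{explaw}) satisfies Eqs.~(\ref{hypa})
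and~(\ref{hypb}). It has $\hbar r=\GR$ and
$\kappa=\int_0^\infty[\rme^{-t}-\theta(1-t)]\,\rmd t/t=-\gamma$. Hence
\begin{equation}
 \epsilon(\En)=\rme^{-\gamma}\sqrt{\frac{4\pi\En}{\GR}}\;
 \exp\left(-\sqrt{\frac{4\pi\En}{\GR}}\right)[1+o(1)]
 \qquad\text{(one resonance)}.
 \label{single}
\end{equation}
Thus the conclusion that Ref.~\cite{MADRID} draws for the Gamow state holds
for suitable normalizable states of finite energy, up to the
error~(\ref{single}), and this error cannot be reduced. It is smaller than any
power of $\GR/\En$, whereas the error~(\ref{BW}) of the truncated Breit-Wigner
state is at least of first order in $\GR/E_{\rm R}$.

The proof also shows where the energy goes. The lower bound uses only pairs of
times on opposite sides of $t=0$, and these account for a mean energy
$\simeq(\GR/4\pi)\ln^2(1/\epsilon)$. For the states of Sec.~\ref{sec:states},
the pairs of positive times contribute only $O(\GR\ln\ln(1/\epsilon))$, see
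Appendix~\ref{app:estimate}. Almost all the energy is therefore spent on the
sudden onset of the decay. The long-time tail demanded by Khalfin's theorem
costs very little.

\subsection{Interfering resonances}

A superposition of $N$ Gamow states with distinct energies
$z_j=E_j-\rmi\Gamma_j/2$, $\Gamma_j>0$, has the normalized decay rate
\begin{equation}
 R_*(t)=|g(t)|^2,\qquad g(t)=\sum_{j=1}^Na_j\,\rme^{-\rmi z_jt/\hbar},
 \qquad t\geq0 .
 \label{gamowsum}
\end{equation}
Assumption~(\ref{hypa}) holds because $g$ and $g'$ decay exponentially. To
verify assumption~(\ref{hypb}) for $N\geq2$, we use the Tur\'an-Nazarov
inequality~\cite{NAZAROV}. It states that, for a set $X\subset[0,T]$ of measure
$|X|>0$,
\begin{equation}
 \sup_{[0,T]}|g|\leq\rme^{T\max_j\Gamma_j/2\hbar}
 \left(\frac{CT}{|X|}\right)^{N-1}\sup_X|g| .
\end{equation}
For $T\geq1$, the subset of $[0,T]$ where $|g|<\rme^{-h}$ thus has measure at
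most $T\min\{1,C\rme^{(CT-h)/(N-1)}\}$. Integrating over $h>0$ gives
Eq.~(\ref{hypb}).

Let $\lambda_{jk}=\rmi(z_j-\bar z_k)/\hbar$, which has positive real part. If
$r=|\sum_ja_j|^2$ is not zero, Eq.~(\ref{main1}) applies, and term-by-term
integration in Eq.~(\ref{kappa}) yields
\begin{equation}
 \kappa=-\gamma-\frac1r\sum_{j,k}a_j\bar a_k\ln\frac{\lambda_{jk}}{r}.
\end{equation}
The exponent $x$ depends on the resonances only through the initial decay
rate. The energy differences and the remaining parameters enter only the
prefactor.

For instance, two resonances of equal width give
$R_*(t)=N_0\rme^{-\lambda t}[1+a\cos(\omega t+\phi)]$, where $N_0$ is fixed by
normalization. This is the law used in Ref.~\cite{MADRID} for the GSI
data~\cite{GSI,GSINOTE}. In this case $r=N_0(1+a\cos\phi)$ and
\begin{equation}
 \kappa=-\gamma-\frac{\ln(\lambda/r)
 +a\,{\rm Re}\left[\rme^{\rmi\phi}\ln\big((\lambda-\rmi\omega)/r\big)\right]}
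 {1+a\cos\phi}.
\end{equation}
If the two amplitudes cancel at $t=0$, so that $a=1$ and $\phi=\pi$, then
Eq.~(\ref{main2}) applies with
\begin{equation}
 \nu=\frac{\lambda(\lambda^2+\omega^2)}{2\omega^2}
 \ln\left(1+\frac{\omega^2}{\lambda^2}\right).
\end{equation}
Thus, complete destructive interference at $t=0$ changes the optimal error
from exponentially small in $\sqrt{\En}$ to exponentially small in $\En$.

\section{The same problem for the survival probability}
\label{sec:survival}

Let $H\geq0$, and let $\rho$ be the energy distribution of a pure state. Its
survival probability is $\ps(\tau)=|a_{\rm s}(\tau)|^2$, with
$a_{\rm s}(\tau)=\int\rme^{-\rmi E\tau/\hbar}\,\rmd\rho(E)$. In analogy with
$\Delta$, we define
\begin{equation}
 \epsilon_{\rm s}(\En)=\inf_{\langle H\rangle\leq\En}\;\sup_{\tau\geq0}
 \big|\ps(\tau)-\rme^{-\tau/\tR}\big| .
\end{equation}
In this section we prove that, {\it as $\En\to\infty$,}
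\begin{equation}
 \epsilon_{\rm s}(\En)=\frac{8\rme^\gamma}{\pi^2}\,Y\rme^{-Y}
 \left[1+O\!\left(\frac{\ln Y}{Y}\right)\right],\qquad Y=\frac{\pi\En}{\GR}.
 \label{main3}
\end{equation}
{\it This error is achieved for any Hamiltonian of Ref.~\cite{MADRID}.} We use
units with $\hbar=\tR=1$, and we again write $L=\ln(1/\epsilon)$ for small
$\epsilon$.

\subsection{The lower bound}

We begin with a quantitative form of Khalfin's argument. The amplitude
$a_{\rm s}$ is bounded and analytic in the lower half plane, so
$\ln|a_{\rm s}(-\rmi\eta)|$ does not exceed the Poisson integral of its
boundary values~\cite{GARNETT}. By Jensen's inequality,
$a_{\rm s}(-\rmi\eta)\geq\rme^{-\eta\langle H\rangle}$. Since $\ps$ is even,
it follows that
$\pi\langle H\rangle\geq\int_0^\infty(-\ln\ps)(\eta^2+\tau^2)^{-1}\rmd\tau$.
Letting $\eta\to0$, we obtain
\begin{equation}
 \pi\langle H\rangle\geq\int_0^\infty\frac{1-\ps(\tau)}{\tau^2}\,\rmd\tau
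 +\int_0^\infty\frac{h(\ps(\tau))}{\tau^2}\,\rmd\tau ,
 \label{split}
\end{equation}
where $h(p)=p-1-\ln p$ is nonnegative and decreasing on $(0,1]$. Suppose now
that $\ps(\tau)\leq\rme^{-\tau}+\epsilon$ for all $\tau\geq0$.

To bound the first integral, we use the Fourier series of the triangular wave.
For real $\omega$ and $\vartheta>0$, it gives
\begin{equation}
 \int_0^\infty\frac{1-\cos\omega\tau}{\tau^2}\,\rmd\tau=\frac\pi2|\omega|
 \geq\frac\pi2\,{\rm dist}\Big(\omega,\frac{2\pi}{\vartheta}\mathbb{Z}\Big)
 =\frac2\vartheta\sum_{k=1,3,\ldots}\frac{1-\cos k\vartheta\omega}{k^2}.
\end{equation}
We put $\omega=E-E'$ and average with $\rmd\rho(E)\,\rmd\rho(E')$, which turns
$\cos\omega\tau$ into $\ps(\tau)$. Hence
\begin{align}
 \int_0^\infty\frac{1-\ps}{\tau^2}\,\rmd\tau
 &\geq\frac2\vartheta\sum_{k=1,3,\ldots}
 \frac{1-\rme^{-k\vartheta}-\epsilon}{k^2}
 =\frac1\vartheta\int_0^\vartheta\ln\coth\frac s2\,\rmd s
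 -\frac{\pi^2\epsilon}{4\vartheta}\nonumber\\
 &\geq\ln\frac2\vartheta+1-\frac{\pi^2\epsilon}{4\vartheta}.
\end{align}
For $\vartheta=\pi^2\epsilon/4$, the last expression equals $L+\ln(8/\pi^2)$.

To bound the second integral, we note that $\rme^{-\tau}+\epsilon\leq1$ for
$\tau\geq\sqrt\epsilon$, so that $h(\ps)\geq h(\rme^{-\tau}+\epsilon)$ there.
The right-hand side is at least $\tau-1+\rme^{-\tau}-\epsilon\rme^\tau$, and
for $\tau\geq L$ it is also at least $L-2$. Using
\begin{equation}
 \int_{\sqrt\epsilon}^L\frac{\tau-1+\rme^{-\tau}}{\tau^2}\,\rmd\tau
 =\ln L+\gamma-1+O(1/L),\qquad
 \epsilon\int_{\sqrt\epsilon}^L\frac{\rme^\tau}{\tau^2}\,\rmd\tau=O(1/L^2),
\end{equation}
and $\int_L^\infty(L-2)\tau^{-2}\rmd\tau=1-2/L$, we find that the second
integral is at least $\ln L+\gamma-O(1/L)$. Altogether,
\begin{equation}
 \pi\langle H\rangle\geq L+\ln L+\ln\frac{8\rme^\gamma}{\pi^2}-O(1/L).
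 \label{slower}
\end{equation}

\subsection{States that reach the bound}

Landau's distribution~\cite{LANDAU} is strongly asymmetric, and yet the
modulus of its Fourier transform is exactly exponential. It is not admissible
here, because it extends to negative energies and has infinite mean. We will
construct an admissible distribution of the same infinitely divisible type.

Let $M=4/(\pi\epsilon)$ and, for $0<\xi<1$, let
\begin{equation}
 G(\xi)=\frac{\pi(1-\xi)}{\sin\pi\xi},\qquad n(\xi)=-G'(\xi),\qquad
 \psi(\tau)=\frac\epsilon2\int_0^1n(\xi)\,(1-\cos M\xi\tau)\,\rmd\xi .
 \label{psidef}
\end{equation}
In Appendix~\ref{app:majorant} we show that $n\geq0$, that $\xi n(\xi)-1/\xi$
is smooth on $[0,1]$ with integral $\ln(2/\pi)$, and that
\begin{equation}
 \psi(\tau)=|\tau|-\epsilon+d(\tau),\qquad
 0\leq d(\tau)\leq\frac{\epsilon}{1+M|\tau|/\pi}.
 \label{psiprop}
\end{equation}
Let $\Pi$ be the finite positive measure on $[0,M]$ given by
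\begin{equation}
 \rmd\Pi(E)=\frac\epsilon4\,n(\xi)\,(1-\cos ML\xi)\,\rmd\xi,\qquad E=M\xi .
\end{equation}
The compound Poisson distribution
$\rho_0=\rme^{-\Pi([0,M])}\sum_{k\geq0}\Pi^{*k}/k!$ is supported on
$[0,\infty)$, and its Fourier transform is
$\exp[-\int(1-\rme^{-\rmi E\tau})\,\rmd\Pi]$. Its mean is $\int E\,\rmd\Pi$,
and
\begin{align}
 \pi\int E\,\rmd\Pi&=\int_0^1\xi\,n(\xi)\,(1-\cos ML\xi)\,\rmd\xi
 =\ln(ML)+\gamma+\ln\frac2\pi+O(\epsilon)\nonumber\\
 &=L+\ln L+\ln\frac{8\rme^\gamma}{\pi^2}+O(\epsilon).
 \label{supper}
\end{align}
Its survival probability is $\rme^{-\Psi(\tau)}$, where for $\tau\geq0$
\begin{align}
 \Psi(\tau)&=2\int(1-\cos E\tau)\,\rmd\Pi
 =\psi(\tau)+\psi(L)-\tfrac12\psi(L+\tau)-\tfrac12\psi(L-\tau)\nonumber\\
 &=\min(\tau,L)-\epsilon+d(\tau)+d(L)-\tfrac12d(L+\tau)-\tfrac12d(L-\tau).
\end{align}
By Eq.~(\ref{psiprop}), $|\Psi-\min(\tau,L)|$ is at most $2\epsilon$ for all
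$\tau\geq0$, and it is at most $\epsilon+O(\epsilon^2)$ for $\tau\leq L/2$.

Finally, we convolve $\rho_0$ with the uniform distribution on $[0,\epsilon]$.
The result has a density $|\varphi(E)|^2$, and so it is the energy
distribution of a state in the continuum. The convolution adds $\epsilon/2$ to
the mean energy, and it multiplies the survival probability by
$\sin^2(\epsilon\tau/2)/(\epsilon\tau/2)^2$. For $\tau\leq L$ this factor is
$1+O(\epsilon^2L^2)$. The error $|\ps-\rme^{-\tau}|$ is therefore at most
$\epsilon+O(\epsilon^2L^2)$ on $[0,L/2]$, and it is $O(\epsilon^{3/2})$ on
$[L/2,L]$. For $\tau\geq L$, both $\ps$ and $\rme^{-\tau}$ lie in
$[0,\epsilon\,\rme^{2\epsilon}]$.

We have thus built a state with error at most $\epsilon+O(\epsilon^2L^2)$
whose energy matches the lower bound~(\ref{slower}) up to $O(1/L)$. Solving
$Y=L+\ln L+\ln(8\rme^\gamma/\pi^2)+O(1/L)$ for $\epsilon$ gives
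Eq.~(\ref{main3}).

\subsection{Comparison of the two descriptions}

Equations~(\ref{single}) and~(\ref{main3}) refer to the same law and the same
measure of error, and so they can be compared directly. The least mean energy
needed for an accuracy $\epsilon\to0$ is
\begin{equation}
 \En\sim\frac{\GR}{4\pi}\ln^2\frac1\epsilon\quad\text{for }\Pn(t),\qquad\qquad
 \En\sim\frac{\GR}{\pi}\ln\frac1\epsilon\quad\text{for }\ps(\tau).
 \label{compare}
\end{equation}
Ref.~\cite{MADRID} points out that $\Pn(t)$ is free from the Zeno effect,
since its initial slope need not vanish. One might then expect $\Pn(t)$ to be
the better approximation to an exponential. Equation~(\ref{compare}) shows
that, for the best states of a given energy, the opposite is true. The reason
is that a time observable has to suppress the decay rate at negative times,
and the survival probability has no such constraint.

\section{Time of flight}
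\label{sec:flight}

In Ref.~\cite{MADRID} the time of flight is defined as the mean of
$|\varphi(t)|^2$, and for the Gamow state it is found to be $\tR$. The
densities~(\ref{Rfinal}) are $O(t^{-4})$ at infinity, so they have finite mean
and variance. Their mean is
\begin{equation}
 \int t\,R(t)\,\rmd t=\frac{\int t\,p(t)\,\rmd t+\mu\,t_0}{1+m+\mu}.
\end{equation}
None of the bounds of Sec.~\ref{sec:states} depends on $t_0$, and we can
choose $t_0$ so that this mean equals $\tR$. Hence there are normalizable
states that achieve the optimal error~(\ref{single}) and whose time of flight
is exactly the lifetime.

By the same argument, we can give the mean any other real value. The equality
of the time of flight and the lifetime is therefore a separate property of the
state. It does not follow from closeness to the exponential law, even at a
fixed bound on the energy.

\section{Conclusions}
\label{sec:conclusions}

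We have determined how well a normalizable state can reproduce the decay laws
that Gamow states produce in the time representation. When the initial decay
rate $r$ is not zero, the smallest error is asymptotic to
$\rme^\kappa x\,\rme^{-x}$ with $x=\sqrt{4\pi\En/\hbar r}$, and
$\kappa=-\gamma$ for a single resonance. When $r=0$, the error is
exponentially small in $\En$, with an explicit rate. The lower bounds hold for
every covariant time observable, and the time operator of Ref.~\cite{MADRID}
attains them. For the survival probability, the smallest error is asymptotic
to $(8\rme^\gamma/\pi^2)Y\rme^{-Y}$ with $Y=\pi\En/\GR$.

These results are asymptotic in $\En$ for a fixed decay law. They optimize
over all states, and we do not claim that the optimal states have a
Breit-Wigner line shape or that they are easy to prepare. Detectors modeled by
an absorbing term, as in Ref.~\cite{KIUKAS}, do not define covariant POVMs on
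the whole time axis and are not covered by our bounds.

\appendix

\section{The energy of the trial states}
\label{app:estimate}

Here we prove Eq.~(\ref{upper}). All constants are independent of $\mu$. We
split $\D[p]=\D_{++}+\D_{--}+\D_{+-}$ according to the signs of the two times
in Eq.~(\ref{Ddef}).

We first note that
\begin{equation}
 S\equiv\int_0^\infty\frac{1+|\ln p(s)|}{(1+s)^2}\,\rmd s=O(\ln\Lambda).
 \label{Sbound}
\end{equation}
Indeed, on $[0,\Lambda]$ we have $|\ln p|\leq C+\ln_+(1/R_*)$, and an
integration by parts with Eq.~(\ref{hypb}) gives $O(\ln\Lambda)$. On
$[\Lambda,\infty)$, the bound $p\geq\mu q$ gives
$|\ln p|\leq C+\Lambda+4\ln(1+s)$, which contributes $O(1)$.

\subsection{Two positive times}

For $A/B=\rme^{2h}$ with $h>0$, we have
$\Phi(A,B)/(\sqrt A-\sqrt B)^2=2h\coth(h/2)\leq4+2h$. Hence
$\Phi(A,B)\leq(\sqrt A-\sqrt B)^2(4+|\ln A|+|\ln B|)$, and by symmetry
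\begin{equation}
 \D_{++}\leq\int_0^\infty(2+|\ln p(s)|)\,Q(s)\,\rmd s,\qquad
 Q(s)=\int_0^\infty\frac{\big(\sqrt{p(s)}-\sqrt{p(t)}\,\big)^2}{(s-t)^2}\,\rmd t .
\end{equation}
The function $\sqrt p$ is the length of the vector
$(\sqrt{R_*},\sqrt{\mu q})$, so it satisfies Eq.~(\ref{hypa}) uniformly in
$\mu$. The region $|s-t|\leq(1+s)/2$ therefore contributes at most
$C(1+s)^{-3}$ to $Q(s)$. In the remaining region we bound the numerator by
$p(s)+p(t)$, which gives at most $4p(s)/(1+s)+4(1+m)/(1+s)^2$. Thus
$Q(s)\leq C(1+s)^{-2}$, and $\D_{++}\leq CS=O(\ln\Lambda)$.

\subsection{Two negative times}

If $r=0$, then $\D_{--}\leq\mu\D[q]=O(\mu)$. If $r=1$, the function
$B(y)=p(-y)$ satisfies $0\leq-(\ln B)'\leq4/(\mu+y)$. For $y'>y$ and
$\chi=(\mu+y')/(\mu+y)$, it follows that $1\leq B(y)/B(y')\leq\chi^4$. Hence
\begin{equation}
 \D_{--}\leq\int_0^\infty\frac{B(y)}{\mu+y}\,\rmd y
 \int_1^\infty\frac{4(1-\chi^{-4})\ln\chi}{(\chi-1)^2}\,\rmd\chi=O(1),
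\end{equation}
because the first integral is at most $b$.

\subsection{One positive and one negative time}

Let $A=p(s)$, $B=p(-y)$, $\alpha(s)=\ln(b/A)$ and $\beta(y)=\ln(b/B)\geq0$.
Then $\Phi(A,B)=(A-B)(\beta-\alpha)\leq A\beta+|A-B||\alpha|$, and so
$\D_{+-}\leq J_1+J_2$ with
\begin{equation}
 J_1=\int_0^\infty\beta(y)\,[w(y)+\mu w_q(y)]\,\rmd y,\qquad
 J_2=\int_0^\infty\!\!\int_0^\infty
 \frac{|A-B|\,|\alpha(s)|}{(s+y)^2}\,\rmd y\,\rmd s .
\end{equation}
Here $w_q$ is defined by Eq.~(\ref{wdef}) with $q$ in place of $R_*$, and it
obeys the same bound.

Suppose that $r=1$. Then $\beta=\ln(1+y/\mu)+3\ln(1+y)$, so
\begin{equation}
 0\leq\beta(y)-\ln_+(y/\mu)\leq\min(y/\mu,\mu/y)+3\ln(1+y).
\end{equation}
The integral of the right-hand side against $1/[y(1+y)]$ is $O(1)$, and the
term with $\mu w_q$ contributes $O(\mu\Lambda^2)$ to $J_1$. By
Eq.~(\ref{wints}),
\begin{equation}
 J_1=\int_\mu^\infty w(y)\,(\Lambda+\ln y)\,\rmd y+O(1)
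 =\tfrac12\Lambda^2+\kappa\Lambda+O(1).
\end{equation}
For $J_2$, we use
\begin{equation}
 \int_0^\infty\frac{A+B}{(s+y)^2}\,\rmd y\leq\frac{p(s)}{s}
 +\min\left(\frac bs,\frac m{s^2}\right)\leq\frac{C}{s(1+s)}.
\end{equation}
Since $b\geq1$ and $p$ is Lipschitz on $[0,\infty)$ uniformly in $\mu$, we have
$|\alpha(s)|\leq Cs$ on a fixed interval $[0,s_0]$. Beyond $s_0$ we use
$|\alpha|\leq C+|\ln p|$. Thus $J_2\leq C+CS=O(\ln\Lambda)$, which proves the
first line of Eq.~(\ref{upper}).

Suppose now that $r=0$. Then $\beta=2\ln(1+y^2)$, and $J_1=O(1)$. Moreover,
\begin{equation}
 |A-B|\leq R_*(s)+\mu\,|q(s)-q(y)|,\qquad
 |\alpha(s)|\leq\Lambda+C+4\ln(1+s).
\end{equation}
The term $R_*(s)$ contributes at most $\nu\Lambda+O(1)$ to $J_2$. Because $q$
is bounded and Lipschitz, $\int_0^\infty|q(s)-q(y)|(s+y)^{-2}\rmd y$ is at most
$C[1+\ln(1/s)]$ for $s<1$. For $s\geq1$ it is at most
$q(s)/s+1/s^2\leq C/s^2$. The other term therefore contributes
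$O(\mu\Lambda)$, which proves the second line of Eq.~(\ref{upper}).

\section{A band-limited majorant of $|\tau|$}
\label{app:majorant}

The function $\psi+\epsilon$ is a limiting case of the extremal functions of
Refs.~\cite{GV,CV}. For completeness, we derive here the properties that we
have used.

With $v=\pi(1-\xi)$ we have $G=v/\sin v$, which increases with $v$ on
$(0,\pi)$. Hence $n\geq0$ and $G(1)=1$. The function $G-1/\xi$ is smooth on
$[0,1]$, and so is $\xi n-1/\xi=-\xi\,(G-1/\xi)'$. Integrating by parts and
using $G(\xi)+G(1-\xi)=\pi/\sin\pi\xi$, we obtain
\begin{equation}
 \int_0^1\Big(\xi n-\frac1\xi\Big)\rmd\xi=\int_0^1\Big(G-\frac1\xi\Big)\rmd\xi
 =\lim_{\eta\to0}\Big[\ln\cot\frac{\pi\eta}{2}+\ln\eta\Big]=\ln\frac2\pi .
\end{equation}

Next, let $I(\sigma)=\int_0^1G(\xi)\sin(2\pi\sigma\xi)\,\rmd\xi$ for
$\sigma\geq0$. Then
\begin{equation}
 I(\sigma+1)-I(\sigma)=2\pi\int_0^1(1-\xi)\cos[(2\sigma+1)\pi\xi]\,\rmd\xi
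 =\frac{\cos^2\pi\sigma}{\pi(\sigma+1/2)^2}.
\end{equation}
By the Riemann-Lebesgue lemma applied to $G-1/\xi$, we have
$I(\infty)=\pi/2$. Therefore
\begin{equation}
 I(\sigma)=\frac\pi2-\frac{\cos^2\pi\sigma}{\pi}\,Z(\sigma),\qquad
 Z(\sigma)=\sum_{k\geq0}\frac{1}{(\sigma+k+1/2)^2}.
\end{equation}
Writing $n=-(G-1)'$ and integrating by parts, we find
\begin{align}
 \int_0^1n(\xi)\,(1-\cos2\pi\sigma\xi)\,\rmd\xi
 &=2\pi\sigma I(\sigma)-1+\cos2\pi\sigma\nonumber\\
 &=\pi^2\sigma-2+2\,[1-\sigma Z(\sigma)]\cos^2\pi\sigma .
 \label{identity}
\end{align}
Comparison of the sum with integrals gives
$1/(\sigma+1/2)\leq Z(\sigma)\leq1/\sigma$, where the upper bound uses the
convexity of $t^{-2}$. Hence $0\leq1-\sigma Z(\sigma)\leq1/(1+2\sigma)$.
Multiplying Eq.~(\ref{identity}) by $\epsilon/2$ and setting
$\sigma=M|\tau|/2\pi$ gives Eq.~(\ref{psiprop}).

\end{document}
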